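\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[The Ising model on hyperbolic lattices]{A sum rule and the correlation length exponent\\ for the Ising model on hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ising model on a regular tessellation of the hyperbolic plane. Throughout the intermediate phase, we show that the product of the order and disorder two-point functions, summed over a sphere, is bounded above and below uniformly in the radius. This is a lattice form of the relation $\Delta_++\Delta_-=1$ between boundary dimensions. It comes from an exact sum rule for planar Ising models.

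As an application, we prove that the disorder correlation length diverges at the critical point with exponent~$1$, as predicted by Doyon and Fonseca in 2004. Dually, the correlation length of the free state diverges with exponent~$1$ at the second transition.
\end{abstract}

\maketitle

\section{Introduction}

The planar Ising model carries two families of variables, spins and disorders, which are exchanged by the Kramers--Wannier duality. On the square lattice, spin correlations decay exponentially above the critical temperature and disorder correlations do so below it. By Onsager's solution, both decay rates vanish linearly at the critical point.

In the hyperbolic plane the critical point splits into two, see \cite{RNO92,Wu96,Wu00,HJL02} and, for all regular tessellations, \cite{Hut23}. Between the two transitions the plus state is magnetized, while the free state has no long-range order. In this \emph{intermediate phase} both kinds of correlations decay. No exact solution is known, and the phase has mostly been explored numerically \cite{BPR20,ACH22,WNO25}.

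The continuum theory is solvable. A free fermion of mass $\mu\in(-\frac12,\frac12)$ in the hyperbolic plane admits two boundary conditions, with decay exponents $\Delta_\pm=\frac12\pm\mu$. Doyon and Fonseca \cite{DF04} studied the corresponding Ising field theory and defined a correlation length through the disorder two-point function. This length has a simple pole at the point where the magnetization vanishes, and they predicted the same power law for lattice models. The choice of disorders matters, since the spin correlation length stays finite at that point (see \cite{GKA12} for numerics, and Lemma~\ref{lem:decay} below). In this paper we prove their prediction, together with a lattice counterpart of the relation $\Delta_++\Delta_-=1$.

Let $G$ be the tessellation of $\mathbb H^2$ by regular $p$-gons meeting $q$ at each vertex, with $1/p+1/q<1/2$, and let $G^*$ be its dual. Faces are identified with their centers, and $d$ is the distance for curvature $-1$. Given $\beta>0$, define $\beta^*$ by $\tanh\beta^*=e^{-2\beta}$. We write
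\begin{itemize}
\item $\tau_\beta(u,v)$ for the two-point function of the free Ising state on $G$ at inverse temperature $\beta$;
\item $\tau^*_\beta(f,f')$ for that of the free state on $G^*$ at $\beta^*$.
\end{itemize}
Equivalently, $\tau_\beta^*$ is the disorder correlation in the plus state on $G$, so that $-\log\tau^*_\beta(f,f')$ is the free energy of an interface from $f$ to $f'$. Let $\beta_c$ be the critical point of $G$, and let $\beta_u$ be such that $\beta_u^*$ is the critical point of $G^*$. One has $\beta_c<\beta_u$ by \cite{Hut23}.

\subsection{Main statement}

A \emph{corner} is a pair $a=(v_a,f_a)$ formed by a vertex and an incident face. Put
\[
w(a,b):=\tau_\beta(v_a,v_b)\,\tau^*_\beta(f_a,f_b).
\]
Fix a corner $a_0=(o,f_0)$, write $|v|:=d(o,v)$, and let $D$ be the largest diameter of a face of $G$ or $G^*$. We study the sums
\[
S_\beta(R):=\sum_{b\,:\,R\le |v_b|\le R+5D}w(a_0,b).
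\]

\begin{theorem}\label{thm:main}
For each $\beta>0$ there exist $c,C>0$ such that, for all $R>0$,
\begin{itemize}
\item[(i)] if $\beta_c\le\beta\le\beta_u$, then $c\le S_\beta(R)\le C$;
\item[(ii)] otherwise, $S_\beta(R)\le Ce^{-cR}$.
\end{itemize}
\end{theorem}

The sum has order $e^R$ terms. Thus the angular average of $\tau\tau^*$ is of order $e^{-R}$ in the whole intermediate phase, whatever the temperature and the tessellation. In the continuum this is the identity $e^{-\Delta_+R}e^{-\Delta_-R}=e^{-R}$. Our statement concerns the average of the product, and we do not claim a relation in each separate direction.

The proof starts from an identity valid for any finite planar ferromagnet. For each boundary corner $a$, the products of order and disorder correlations form a probability measure on the other boundary corners:
\begin{equation}\label{eq:intro}
\sum_{b\neq a}\tau_\Omega(v_a,v_b)\,\tau^*_\Omega(f_a,f_b)=1,
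\end{equation}
see Theorem~\ref{thm:sumrule}. On the critical square lattice, squares of boundary correlations are known to be controlled by discrete harmonic measures \cite{DHN11,CS12}. Identity \eqref{eq:intro} provides an exact substitute for harmonic measure which needs neither criticality nor flatness. It can also be read off from the description of duality in the orthogonal Grassmannian by Galashin and Pylyavskyy \cite{GP20}. We prove it using Smirnov's fermionic observable \cite{Smi10}, since the same argument gives a second estimate, for interior corners, which we also need.

\subsection{Applications}

Let $m(\beta)$ be the magnetization of the plus state. For an edge $xy$, set
\[
E(\beta):=\lan\sigma_x\sigma_y\ran^+-\lan\sigma_x\sigma_y\ran^0,\qquad
\delta(\beta):=\limsup_{R\to\infty}\frac1R\log\sum_{|v|\le R}\tau_\beta(o,v),
\]
where $+$ and $0$ denote the plus and free states. We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

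\begin{theorem}[Correlation length exponent]\label{thm:exponent}
Fix $\beta_1\in(\beta_c,\beta_u)$. There exist $c,C>0$, depending only on $p,q,\beta_1$, such that the following holds.
\begin{itemize}
\item[(i)] For $\beta_c\le\beta\le\beta_1$ and all faces $f,f'$,
\[
c\,e^{-C(\beta-\beta_c)d(f,f')}\le\tau^*_\beta(f,f')\le C\,e^{-c(\beta-\beta_c)d(f,f')}.
\]
Moreover, $m(\beta)^2\asymp E(\beta)\asymp\delta(\beta)\asymp\beta-\beta_c$ in this range.
\item[(ii)] For $\beta_1\le\beta\le\beta_u$ and all vertices $u,v$,
\[
c\,e^{-C(\beta_u-\beta)d(u,v)}\le\tau_\beta(u,v)\le C\,e^{-c(\beta_u-\beta)d(u,v)}.
\]
\end{itemize}
\end{theorem}

Part (i) is the prediction of \cite{DF04}, uniformly in the direction. In other words, the surface tension vanishes linearly at $\beta_c$. The classical inequality of Lebowitz and Pfister \cite{LP81} only bounds it from below by a multiple of $(\beta-\beta_c)^2$.

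Part (ii) describes the second transition. The free state is known to have long-range order at $\beta_u$ itself \cite{Hut23}. So the transition is of mixed order: the order parameter jumps, and yet the correlation length diverges, like $(\beta_u-\beta)^{-1}$. The mean-field law for $m$ was obtained under perturbative assumptions in \cite{Wu00,Sch01}, and appears here as a by-product.

The last application concerns the self-dual point, which is not a critical point of the model.

\begin{corollary}\label{cor:holder}
Let $\beta\in[\beta_c,\beta_u]$ and $1/r+1/r'=1$. Then one cannot have both $\tau_\beta(o,\cdot)\in\ell^r$ and $\tau^*_\beta(f_0,\cdot)\in\ell^{r'}$. In particular, if $p=q$, the bubble diagram $\sum_v\tau_\beta(o,v)^2$ diverges at $\beta=\frac12\log(1+\sqrt2)$.
\end{corollary}

\section{The Ising model on discs and on hyperbolic lattices}

\subsection{Discs}\label{sub:discs}

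A \emph{disc} is a finite simple $2$-connected plane graph $\Omega$ with couplings $J_e\in(0,\infty)$. Its outer cycle is denoted by $\partial\Omega$. The dual graph $\Omega^*$ has one vertex for each bounded face and one \emph{leaf} for each edge of $\partial\Omega$. Its couplings are given by $\tanh J_e^*=e^{-2J_e}$.

The \emph{inner corners} of $\Omega$ are those of its bounded faces. A \emph{boundary corner} is a pair formed by an endpoint of a boundary edge and the leaf of this edge. Let $\tau_\Omega$ and $\tau_\Omega^*$ be the free two-point functions on $\Omega$ and $\Omega^*$, and let $w_\Omega(a,b):=\tau_\Omega(v_a,v_b)\tau^*_\Omega(f_a,f_b)$. The measure with all spins of $\partial\Omega$ equal to $+1$ is denoted by $\lan\cdot\ran^+_\Omega$.

For a bounded open convex set $K\subset\mathbb H^2$, let $\Omega(K)$ be the union of the closed faces of $G$ meeting $K$, with holes filled in. This is a disc, and we give it the couplings $J_e=\beta$. It increases with $K$. It lies in the closed $D$-neighborhood of $K$, since this neighborhood is convex.

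\subsection{Correlation inequalities}

By the Griffiths inequalities, free correlations increase when edges are added or vertices are identified. Hence $\tau_\Omega$ and $\tau^*_\Omega$ increase to $\tau_\beta$ and $\tau^*_\beta$ as $\Omega\uparrow G$. Also, $\tau_\Omega(u,z)\ge\tau_\Omega(u,v)\tau_\Omega(v,z)$, and likewise for $\tau^*_\Omega$ and $w_\Omega$.

For a ferromagnet with nonnegative fields, the GHS inequality \cite{GHS70} gives
\begin{equation}\label{eq:ghs}
\lan\sigma_x;\sigma_y\sigma_z\ran\le\lan\sigma_y\ran\lan\sigma_x;\sigma_z\ran+\lan\sigma_z\ran\lan\sigma_x;\sigma_y\ran,
\qquad \lan\sigma_x;\sigma_y\ran\le\lan\sigma_x\sigma_y\ran^0,
\end{equation}
where the semicolon stands for covariance and $\lan\cdot\ran^0$ has zero fields. In particular,
\begin{equation}\label{eq:Em}
0\le E(\beta)\le m(\beta)^2 .
\end{equation}

We use two inequalities of Lebowitz. The first \cite{Leb74} states that, in zero field,
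\begin{equation}\label{eq:u4}
\lan\sigma_u\sigma_v;\sigma_x\sigma_y\ran\le\lan\sigma_u\sigma_x\ran\lan\sigma_y\sigma_v\ran+\lan\sigma_u\sigma_y\ran\lan\sigma_x\sigma_v\ran .
\end{equation}
The second \cite{Leb77} compares a ferromagnet $\lan\cdot\ran$ with a model $\lan\cdot\ran'$ whose couplings and fields are no larger in absolute value. For vertex sets $A,B$ and $\varepsilon=\pm1$,
\begin{equation}\label{eq:leb}
\lan\sigma_A\ran-\varepsilon\lan\sigma_A\ran'\ge\big|\lan\sigma_A\sigma_B\ran\lan\sigma_B\ran'-\varepsilon\lan\sigma_B\ran\lan\sigma_A\sigma_B\ran'\big|.
\end{equation}
Indeed, for independent samples $\sigma,\sigma'$ of the two models, $\sigma$ is ferromagnetic given $t=\sigma\sigma'$. Therefore $(1\pm t_B)(1-\varepsilon t_A)\sigma_A$ has nonnegative expectation.

\subsection{Random-cluster representation and duality}

We refer to \cite{Gri06} for the following facts. Let $\phi^0_\Omega$ and $\phi^1_\Omega$ be the free and wired FK-Ising measures, which weight a configuration by $2^{\#\mathrm{clusters}}\prod_{e\text{ open}}(e^{2J_e}-1)$. They satisfy the FKG inequality, the domain Markov property and the comparison between boundary conditions. Given all other edges, $e$ is open with probability at least $\tanh J_e$. Moreover,
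\[
\tau_\Omega(u,v)=\phi^0_\Omega[u\leftrightarrow v],\qquad
\lan\sigma_u\sigma_v\ran_\Omega^+=\phi^1_\Omega[u\leftrightarrow v],\qquad
\tau^*_\Omega(f,f')=\phi^1_\Omega[f\overset{*}{\leftrightarrow}f'],
\]
where wired vertices count as connected and $\overset{*}{\leftrightarrow}$ is connection in the dual configuration.

Replacing $(G,\beta)$ by $(G^*,\beta^*)$ exchanges $\tau$ with $\tau^*$ and the roles of $\beta_c$ and $\beta_u$. Every result below thus has a dual version. Let $m_*(\beta)$ and $E_*(\beta)$ be the analogues of $m$ and $E$ for $(G^*,\beta^*)$. An edge $xy$ is open with probability $\frac12(1-e^{-2\beta})(1+\lan\sigma_x\sigma_y\ran)$, and duality exchanges free and wired measures. Consequently,
\begin{equation}\label{eq:EE}
(1-e^{-2\beta})E(\beta)=(1-e^{-2\beta^*})E_*(\beta).
\end{equation}

\subsection{The phase transition}\label{sub:known}

We need the following known results.
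\begin{itemize}
\item[(a)] By \cite[Theorem~1.1 and Corollary~5.2]{Hut23}, $m(\beta_c)=0$ and $\beta_c<\beta_u$.
\item[(b)] By \cite[Section~2]{DT16}, $m(\beta)^2\ge1-(\beta_c/\beta)^2$ for $\beta\geq\beta_c$, and $\sum_v\tau_\beta(o,v)<\infty$ for $\beta<\beta_c$. For a finite set $A\ni o$, put
\[
\varphi_\beta(A):=\tanh\beta\sum_{x\in A,\ y\notin A,\ x\sim y}\lan\sigma_o\sigma_x\ran^0_A .
\]
Then $\beta<\beta_c$ if and only if $\varphi_\beta(A)<1$ for some $A$. Finally, for $z\notin A$, Simon's inequality bounds $\tau_\beta(o,z)$ by the same sum with an extra factor $\tau_\beta(y,z)$ in each term.
\end{itemize}

\section{Fermionic observables and the sum rule}

In this section $\Omega$ is an arbitrary disc with arbitrary positive couplings. Our goal is the following statement.

\begin{theorem}\label{thm:sumrule}
In the sums below, $b$ runs over the boundary corners of $\Omega$.
\begin{itemize}
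\item[(i)] If $a$ is a boundary corner, then $\sum_{b\neq a}w_\Omega(a,b)=1$.
\item[(ii)] If $a=(v,f)$ is an inner corner, then for an edge $vv'$ of $f$,
\[
\lan\sigma_v\sigma_{v'}\ran^+_\Omega-\tau_\Omega(v,v')\le\frac12\sum_b w_\Omega(a,b).
\]
\end{itemize}
\end{theorem}

We compare the observables of \cite{Smi10,CS12} for free and wired boundary conditions. They are the resolvents of two matrices of network-model type (cf.\ \cite{MC02}) which differ only on the boundary.

\subsection{Loops and signs}

Draw $\Omega$ and $\Omega^*$ in the closed unit disc, with the boundary vertices and the leaves alternating on the unit circle. Represent each corner by an edge of the medial graph, oriented so that its vertex is on the left. The boundary corners meet the circle radially, and are alternately \emph{entering} and \emph{exiting}.

At the midpoint of an edge $e$, two corners come in and two go out. We join them by two disjoint arcs, which run alongside $e$ if $e$ is open and alongside $e^*$ if $e$ is closed. We also join each exiting corner to an adjacent entering one by a U-turn outside the disc. The U-turns go around the boundary vertices for $\xi=0$ and around the leaves for $\xi=1$. A configuration now becomes a family of disjoint oriented loops. By Euler's formula, $\phi^\xi_\Omega$ gives it a weight proportional to
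\[
(\sqrt2)^{\#\mathrm{loops}}\prod_{e\text{ open}}x_e,\qquad x_e:=(e^{2J_e}-1)/\sqrt2 .
\]

Mark a point on each corner $a$, taking the point on the circle for boundary corners, and choose a real determination $\alpha_a$ of the tangent angle there. The \emph{sign} of a path from $a$ to $b$ with total turning $W$ is
\[
\exp\big[\tfrac i2(W+\alpha_a-\alpha_b)\big]\in\{\pm1\}.
\]
Signs multiply under concatenation, and every loop has sign $-1$. At an edge $e$, the two arcs of one state turn by $+\pi/2$ and those of the other by $-\pi/2$. Hence the product of the signs of the four possible arcs is $-1$.

Define $\theta_e\in(0,\pi/2)$ by $\tan(\theta_e/2)=\tanh J_e$, and define a matrix $U^\xi$ indexed by corners as follows. If an arc or a U-turn leads from $a$ to $b$, then $U^\xi(a,b)$ is its sign multiplied by $\sin\theta_e$ for an arc of the open state, by $\cos\theta_e$ for an arc of the closed state, and by $1$ for a U-turn. All other entries vanish.

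\subsection{The observables}

Put $F^\xi(a,a):=1$. For $b\ne a$, let $F^\xi(a,b)$ be the $\phi_\Omega^\xi$-expectation of the sign of the part of the loop going from $a$ to $b$, this sign being $0$ if $a$ and $b$ are on different loops. Then $F^\xi(b,a)=-F^\xi(a,b)$ for $b\neq a$. The vertices along a loop lie in one cluster, and the faces in one dual cluster. Thus
\begin{equation}\label{eq:Fbound}
|F^0(a,b)|\le\tau_\Omega(v_a,v_b),\qquad |F^1(a,b)|\le\tau^*_\Omega(f_a,f_b).
\end{equation}

\begin{lemma}\label{lem:resolvent}
One has $F^\xi=2(I-U^\xi)^{-1}$. Moreover, if an arc of the open state of $e=vv'$, with sign $s$, leads from $a$ to $a'$, then $F^\xi(a,a')=s\,\phi^\xi_\Omega[v\leftrightarrow v']$.
\end{lemma}

\begin{proof}
Fix $a$. We must show that $(F^\xi U^\xi)(a,b)$ equals $F^\xi(a,b)$ for $b\ne a$ and equals $-1$ for $b=a$. Note that $-1$ is the sign with which the loop returns to $a$. The claim is clear if $b$ is the end of a U-turn.

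Consider now the four corners at an edge $e$, and fix the configuration off $e$. Label the incoming corners $a_1,a_2$ and the outgoing ones $b_1,b_2$ so that the strands away from $e$ go from $b_1$ to $a_1$ and from $b_2$ to $a_2$. If $a$ is on neither strand, all contributions vanish. Assume that $a$ is on the first strand, and let $\eta$ be the sign of the path from $a$ to $a_1$.

Let $s_{ij}$ be the sign of the arc $a_ib_j$. The second strand has sign $-s_{22}$. The state with arcs $a_1b_1,a_2b_2$ has one more loop than the other state. Up to a common factor, their weights are $\sqrt2\lambda_1$ and $\lambda_2$, where $\{\lambda_1,\lambda_2\}=\{1,x_e\}$. Put $\Lambda:=\sqrt2\lambda_1+\lambda_2$. As $s_{11}s_{12}s_{21}s_{22}=-1$, the two states together contribute
\[
\eta\Lambda\ \text{ at }a_1,\qquad -\eta s_{12}s_{22}\lambda_2\ \text{ at }a_2,\qquad
\eta s_{11}\Lambda\ \text{ at }b_1,\qquad \eta s_{12}\lambda_2\ \text{ at }b_2 .
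\]
Let $C_1$ and $C_2$ be the absolute values of the entries of $U^\xi$ for the two states, and let $r:=\lambda_2/\Lambda$. The relations required at $b_1$ and $b_2$ read
\[
1=C_1+rC_2,\qquad r=C_2-rC_1 ,
\]
that is, $C_1=(1-r^2)/(1+r^2)$ and $C_2=2r/(1+r^2)$. They hold in both cases. If the second state is the open one, then $r=\tanh J_e=\tan(\theta_e/2)$. Otherwise, $r=e^{-2J_e}=\tan(\pi/4-\theta_e/2)$.

For the last claim, take $a=a_1$. If $v$ and $v'$ are connected off $e$, then the open state is the first one, so $a'=b_1$ and the contribution is $s\Lambda$. If not, then $a'=b_2$ and the contribution is $s$ times the weight of the open state.
\end{proof}

\subsection{Proof of the sum rule}

\begin{proof}[Proof of Theorem~\ref{thm:sumrule}]
Let $P$ and $Q$ be the coordinate projections onto the exiting and the entering boundary corners. Then $U^1-U^0=PU^1-U^0Q$. By Lemma~\ref{lem:resolvent}, $F^\xi U^\xi=U^\xi F^\xi=F^\xi-2I$. Hence
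\begin{equation}\label{eq:resolvent}
2(F^1-F^0)=F^0(U^1-U^0)F^1=F^0P(F^1-2I)-(F^0-2I)QF^1 .
\end{equation}

(ii) Let $a'=(v',f)$. Reflecting the picture if needed, we may assume that an arc of the open state leads from $a$ to $a'$. The $(a,a')$ entry of \eqref{eq:resolvent} is a sum of terms $\pm F^0(a,b)F^1(b,a')$ over boundary corners. The claim follows from \eqref{eq:Fbound} and Lemma~\ref{lem:resolvent}.

(i) By reflection, we may assume that $a$ is entering. The $(a,a)$ entry of \eqref{eq:resolvent} gives
\begin{equation}\label{eq:signed}
1=\sum_{b\text{ exiting}}F^0(a,b)F^1(a,b)-\sum_{b\ne a\text{ entering}}F^0(a,b)F^1(a,b).
\end{equation}
For $\xi=0$, the loop through a boundary corner $b$ is the outer boundary of the cluster of $v_b$. So $a$ and $b$ are on the same loop exactly when $v_a\leftrightarrow v_b$. Similarly, for $\xi=1$ they are on the same loop exactly when $f_a\overset*\leftrightarrow f_b$.

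It remains to find the signs. Let $\vartheta\in(0,2\pi)$ be the counterclockwise angle from $a$ to $b$. If $b$ is exiting, the path from $a$ to $b$ uses neither the U-turn ending at $a$ nor the one starting at $b$. It therefore extends radially to a simple cross-cut of a larger disc, and its turning is $\vartheta-\pi$ for both values of $\xi$.

If $b$ is entering, the path ends with a U-turn from an adjacent exiting corner. This U-turn is counterclockwise for one value of $\xi$ and clockwise for the other. The total turnings are then $\vartheta$ and $\vartheta-2\pi$, so the two signs are opposite.

Thus $F^0(a,b)F^1(a,b)$ equals $w_\Omega(a,b)$ for exiting $b$ and $-w_\Omega(a,b)$ for entering $b\neq a$. Substituting into \eqref{eq:signed} concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We return to the lattice $G$. Section~\ref{sub:apriori} contains two a priori estimates, which show that $E(\beta)>0$ in the intermediate phase. In Section~\ref{sub:upper} we derive the upper bound on $S_\beta$ from Theorem~\ref{thm:sumrule}(i). In Section~\ref{sub:conclusion} we obtain the lower bound from Theorem~\ref{thm:sumrule}(ii) and conclude.

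\subsection{Two a priori estimates}\label{sub:apriori}

Let $f\ne f'$ be two faces and let $L$ be the geodesic through them. Parametrize $L$ by arclength from $f$ towards $f'$, and let $\Pi:\mathbb H^2\to L$ be the orthogonal projection. Given $\kappa>2D$, define the disjoint \emph{slabs}
\[
\Sigma_j:=\{z:(j-1)\kappa<\Pi(z)<j\kappa\},\qquad 1\le j\le n:=\lfloor d(f,f')/\kappa\rfloor .
\]
The \emph{axis} of $\Sigma_j$ is the geodesic $\Pi=(j-\frac12)\kappa$. It is at distance $\kappa/2$ from the complement of the slab.

Let $\Omega$ be the disc associated with a very large ball. A \emph{barrier} is a path of $\Omega$, contained in a slab, which joins two vertices of $\partial\Omega$ on opposite sides of $L$. Each slab contains a simple barrier, obtained by following its axis within distance $D$.

A barrier crosses each dual path from $f$ to $f'$ in $\Omega$ an odd number of times. To see this, prolong it to infinity by two rays perpendicular to $L$. The resulting curve is homotopic to the axis within the slab. So it has an odd number of crossings with a fixed dual path close to $L$, which the two rays avoid. Any other dual path differs from this one by a closed curve inside $\Omega$.

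The first estimate adapts the argument of \cite{LP81}.

\begin{lemma}\label{lem:decay}
For $\beta>\beta_c$, one has $\tau^*_\beta(f,f')\le Ce^{-cd(f,f')}$ for some $c,C>0$. Dually, for $\beta<\beta_u$, one has $\tau_\beta(u,v)\le Ce^{-cd(u,v)}$ for some $c,C>0$.
\end{lemma}

\begin{proof}
Fix a simple dual path from $f$ to $f'$. Put $\varepsilon_e=-1$ on the edges it crosses and $\varepsilon_e=1$ elsewhere. Let $\lan\cdot\ran$ and $\lan\cdot\ran'$ be the models on $\Omega$ with plus boundary conditions and couplings $\beta$ and $\varepsilon_e\beta$, with partition functions $Z$ and $Z'$. The low-temperature expansion gives $\tau^*_\Omega(f,f')=Z'/Z$. Hence
\[
-\partial_\beta\log\tau_\Omega^*(f,f')=\sum_{e=xy}\big(\lan\sigma_x\sigma_y\ran-\varepsilon_e\lan\sigma_x\sigma_y\ran'\big).
\]
Let $h(x):=\lan\sigma_x\ran'/\lan\sigma_x\ran$. By \eqref{eq:leb} with $A=\{x,y\}$ and $B=\{x\}$, each term is at least $m(\beta)^2|h(x)-\varepsilon_eh(y)|$.

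At both ends of a barrier $h=1$, while $\prod\varepsilon_e=-1$ along it. So a simple barrier contributes at least $2m(\beta)^2$. Integrating and letting $\Omega\uparrow G$, we get $\tau^*_\beta(f,f')\le\exp[-2n\int_{\beta_c}^\beta m^2]$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $d_G$ be the graph distance. For $\beta>\beta_c$,
\[
\tau_\beta(u,v)\ge m^2\big(1-m^{-4}E\,d_G(u,v)\big).
\]
\end{lemma}

\begin{proof}
Put $h(x):=\lan\sigma_u\sigma_x\ran^0/\lan\sigma_u\sigma_x\ran^+$ and recall that $\lan\sigma_u\sigma_x\ran^+\ge m^2$. For an edge $xy$, apply \eqref{eq:leb} to the plus and free states, with $\sigma_A=\sigma_x\sigma_y$ and $\sigma_B=\sigma_u\sigma_x$. This gives $E\ge m^4|h(x)-h(y)|$. Since $h(u)=1$, the claim follows by summing along a shortest path.
\end{proof}

These two lemmas show that
\begin{equation}\label{eq:Epos}
E(\beta)>0\qquad\text{for }\beta_c<\beta<\beta_u .
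\end{equation}
At $\beta_c$, we have $E_*=0$ by \eqref{eq:Em}, \eqref{eq:EE} and Section~\ref{sub:known}(a). The dual version of Lemma~\ref{lem:ratio} then gives
\begin{equation}\label{eq:LRO}
\tau^*_{\beta_c}(f,f')\ge m_*(\beta_c)^2>0\qquad\text{for all }f,f'.
\end{equation}

\subsection{The upper bound}\label{sub:upper}

Let $\Gamma$ be the group of orientation-preserving symmetries of $G$. It acts simply transitively on corners. Write $|g|:=|go|$ and $w(g):=w(a_0,ga_0)$.

The proof below uses supermultiplicativity in a way familiar from Green functions on hyperbolic groups (cf.\ \cite{Gou14}). If one spherical sum were too large, concatenation would make the sums grow exponentially. Here this is ruled out by the sum rule.

\begin{proposition}\label{prop:upper}
For each $\beta>0$, $\ \sup_R\sum_{R\le|g|<R+1}w(g)<\infty$.
\end{proposition}

\begin{proof}
We may assume that $R$ exceeds a large constant.

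\smallskip
\noindent\emph{Step 1: choice of generators.} Cut the circle of directions at $o$ into twelve equal arcs. There are arcs $I^+,I^-$ such that the elements $g$ with $go$ in a direction of $I^+$ and $g^{-1}o$ in a direction of $I^-$ carry at least $1/144$ of the sum. Choose a rotation $u\in\Gamma$ about $o$ such that the center of $u^{-1}I^-$ is within $\pi/q\le\pi/3$ of the antipode of the center of $I^+$. Let $T$ be the set of the corresponding elements $gu$.

For $s,t\in T$, the angle at $o$ between $s^{-1}o$ and $to$ is at least $\pi/2$. Also, $w(gu)\ge(\tanh\beta^*)^qw(g)$. Let $w_N$ denote $w$ computed in the disc $\Omega(B(o,N))$, and fix $N$ so large that
\[
A:=\sum_{t\in T}w_N(t)\ge\frac12\sum_{t\in T}w(t).
\]
It suffices to bound $A$ by a constant depending only on $p$ and $q$.

\smallskip
\noindent\emph{Step 2: concatenation.} For a word $(t_1,\dots,t_k)\in T^k$, put $x_i:=t_1\cdots t_io$ and $x_0:=o$. These points form a broken geodesic with sides of length in $[R,R+1)$ and angles at least $\pi/2$.

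Recall that if a hyperbolic triangle $xyz$ has angle at least $\pi/4$ at $y$, then $y$ is within a universal distance $C_0$ of $[x,z]$, one has $d(x,z)\ge d(x,y)+d(y,z)-2C_0$, and the angle at $x$ is $O(e^{-d(x,y)})$. By induction, the angle at $x_i$ between $x_0$ and $x_{i-1}$ is at most $\pi/8$, and so is the angle between $x_k$ and $x_{i+1}$. Therefore:
\begin{itemize}
\item each $x_i$ is within distance $C_0$ of $[x_0,x_k]$;
\item $|x_i|$ increases with $i$;
\item the direction of $x_i$ from $o$ is within $\pi/6$ of $I^+$, for $i\geq1$.
\end{itemize}

Given the product $g=t_1\cdots t_k$ and the letters $t_1,\dots,t_{i-1}$, the point $x_i$ is close to $[o,go]$ and at distance about $R$ from $x_{i-1}$. This confines it to two balls of bounded radius. Hence each $g$ arises from at most $M^k$ words, where $M=M(p,q)$.

Give each word the weight $\prod_iw_N(t_i)$. For some integer $\rho$, the words whose product satisfies $\rho\le|g|<\rho+1$ have total weight at least $A^k/(k(R+1)+1)$. Let $\mathcal G$ be the set of their products.

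\smallskip
\noindent\emph{Step 3: application of the sum rule.} Let $K$ be the closed half-ball of radius $\rho+1$ centered at $o$ and bisected by the central direction of $I^+$. It contains all the points $x_i$ of these words. Let $\Omega$ be the disc associated with the open $N$-neighborhood of $K$. It contains every $\Omega(B(x_i,N))$, so the Griffiths inequalities give
\[
\sum_{g\in\mathcal G}w_\Omega(a_0,ga_0)\ge\frac{(A/M)^k}{k(R+1)+1}.
\]

For $g\in\mathcal G\cup\{1\}$, the point $go$ is within distance $N+D+1$ of $\partial\Omega$. Following a shortest segment to $\partial\Omega$, we find a boundary corner $b(g)$ which is joined to $ga_0$ by paths of bounded length in both $\Omega$ and $\Omega^*$. Thus $w_\Omega(ga_0,b(g))\ge\eta$, and the map $b(\cdot)$ is at most $M'$-to-one, where $\eta>0$ and $M'$ do not depend on $k$.

By Theorem~\ref{thm:sumrule}(i), the sum of $w_\Omega(b(1),b)$ over all boundary corners equals $2$. Consequently,
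\[
2M'\ge\sum_{g\in\mathcal G}w_\Omega(b(1),b(g))\ge\eta^2\,\frac{(A/M)^k}{k(R+1)+1}.
\]
Letting $k\to\infty$, we obtain $A\le M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The upper bound follows from Proposition~\ref{prop:upper}.

For the lower bound, take $\Omega=\Omega(B(o,R))$. Its boundary vertices satisfy $R\le|v|\le R+D$. Replacing each leaf by the face of $G$ containing it maps the boundary corners at most two-to-one to corners of $G$, and can only increase correlations. Theorem~\ref{thm:sumrule}(ii) and monotonicity in the domain give
\[
S_\beta(R)\ge\frac12\sum_bw_\Omega(a_0,b)\ge E(\beta).
\]
By \eqref{eq:Epos}, this settles the case $\beta_c<\beta<\beta_u$.

At $\beta_c$, the inequality $\varphi_{\beta_c}(\{|v|\le R+D\})\ge1$ yields $\sum_{R\le|v|\le R+D}\tau_{\beta_c}(o,v)\ge1/q$, and we conclude by \eqref{eq:LRO}. At $\beta_u$, use the dual statements for the faces at distance between $R+2D$ and $R+3D$ from $f_0$.
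\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $\beta<\beta_c$, choose $A$ with $\varphi_\beta(A)<1$ and put $X(R):=\sum_{|v|\ge R}\tau_\beta(o,v)<\infty$. Simon's inequality gives $X(R)\le\varphi_\beta(A)X(R-R_A)$ for $R>R_A$, where $R_A:=\max_{v\in A}|v|+D$. So $X(R)$ decays exponentially, and $S_\beta(R)\le qX(R)$. The case $\beta>\beta_u$ is dual.
\end{proof}

\section{Applications}

From now on, $\beta_1\in(\beta_c,\beta_u)$ is fixed and constants depend only on $p,q,\beta_1$. We first compare the decay rate of $\tau^*$ with $m^2$, then bound $\delta$ from above. Theorem~\ref{thm:main} links the two estimates.

\subsection{Surface tension and magnetization}

\begin{proposition}\label{prop:tension}
For $\beta_c<\beta\le\beta_1$ and all faces $f,f'$,
\[
c\,e^{-CE(\beta)d(f,f')}\le\tau^*_\beta(f,f')\le C\,e^{-c\,m(\beta)^2d(f,f')} .
\]
\end{proposition}

\begin{proof}
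\emph{Lower bound.} In this range $m_*\ge m_*(\beta_1)>0$, and $E_*\asymp E$ by \eqref{eq:EE}. The dual version of Lemma~\ref{lem:ratio} gives $\tau_\beta^*\ge m_*^2/2$ for faces at graph distance at most $\ell:=m_*^4/(2E_*)$.

If $\ell\ge1$, cut a shortest dual path from $f$ to $f'$ into pieces of length at most $\lfloor\ell\rfloor$ and use supermultiplicativity. If $\ell<1$, then $E\gtrsim1$, and it is enough to use a factor $\tanh\beta^*$ for each edge. In both cases the bound follows, since the graph distance is comparable to $d$.

\smallskip
\emph{Upper bound.} We use the slabs of Section~\ref{sub:apriori}, with a large constant $\kappa$. The geodesic $L$ cuts a slab $\Sigma$ into two open halves $\Sigma^\pm$. Choose vertices $x^\pm\in\Sigma^\pm$ within distance $D$ of the two points of the axis at distance $\kappa/2$ from $L$.

We claim that $x^+$ retains half of its magnetization when $\Sigma^+$ is cut out of the lattice. Let $W$ be the set of edges meeting the boundary of $\Sigma^+$. Increase the couplings on $W$ from $0$ to $\beta$ and apply \eqref{eq:ghs}. Writing $m_\Omega(x):=\lan\sigma_x\ran^+_\Omega$, we get
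\[
m_\Omega(x^+)-m_{\Omega\setminus W}(x^+)\le\beta\sum_{yz\in W\cap\,\Omega}\big(\tau_\beta(x^+,y)\,m_\Omega(z)+\tau_\beta(x^+,z)\,m_\Omega(y)\big).
\]
The boundary of $\Sigma^+$ consists of three geodesic pieces. Hence $W$ has $O(r)$ edges within distance $r\geq1$ of $x^+$, and none within distance $\kappa/2-2D$. Moreover, $\tau_\beta\le\tau_{\beta_1}$ decays exponentially by Lemma~\ref{lem:decay}.

By dominated convergence, as $\Omega\uparrow G$ the right-hand side tends to a limit which is at most $Ce^{-c\kappa}m$. Fix $\kappa$ so that $Ce^{-c\kappa}\le1/4$. Then $m_{\Omega\setminus W}(x^+)\ge m/2$ for $\Omega$ large. The same holds for $x^-$.

Now condition $\phi^1_\Omega$ on all edges not contained in $\Sigma$. By comparison between boundary conditions, $x^\pm$ is connected to $\partial\Omega$ inside $\Sigma^\pm$ with probability at least $m/2$. The vertices $x^+$ and $x^-$ are joined inside $\Sigma$ by a path of bounded length, which is open with probability at least $c$. By the FKG inequality, $\Sigma$ contains an open barrier with conditional probability at least $cm^2/4$.

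An open barrier prevents any dual connection from $f$ to $f'$. Since the $n$ slabs are disjoint, $\tau^*_\Omega(f,f')\le(1-cm^2/4)^n$. It remains to let $\Omega\uparrow G$.
\end{proof}

\subsection{Growth of the free susceptibility}

The next proof follows the $\ell^r$ approach to critical behavior developed by Hutchcroft \cite{Hut19,Hut20} for percolation. We use the rapid decay property of hyperbolic groups \cite{dlH88,Jol90}: there exist $C,k$ such that, if $\psi:\Gamma\to\mathbb R$ is supported on $\{|g|\le n\}$, then convolution by $\psi$ has norm at most $C(1+n)^k\|\psi\|_2$ on $\ell^2(\Gamma)$.

\begin{proposition}\label{prop:growth}
For $\beta\ge\beta_c$, one has $\delta(\beta)\le C(\beta-\beta_c)$.
\end{proposition}

\begin{proof}
Let $T^{(n)}$ be the matrix $\tau_{\beta_c}(u,v)\mathbf 1_{\{n\le d(u,v)<n+1\}}$. By Proposition~\ref{prop:upper} and \eqref{eq:LRO}, its row sums are bounded, so $\|T^{(n)}\|_{1\to1}\le C$. In particular, $\delta(\beta_c)=0$.

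By Lemma~\ref{lem:decay}, the entries of $T^{(n)}$ are at most $Ce^{-cn}$. Its rows therefore have exponentially small $\ell^2$ norm. Lifting to $\Gamma$ and using rapid decay, we get $\|T^{(n)}\|_{2\to2}\le Ce^{-cn}$.

Let $s\in(0,\frac12]$ and $1/r=1-s$. The Riesz--Thorin theorem gives $\|T^{(n)}\|_{r\to r}\le Ce^{-2csn}$. Summing over $n$, we find
\[
\|\tau_{\beta_c}\|_{r\to r}\le C_1/s .
\]

For a disc $\Omega\subset G$, let $N(\beta):=\|\tau_\Omega\|_{r\to r}$. By \eqref{eq:u4}, $\partial_\beta\tau_\Omega\le\tau_\Omega\mathcal A\,\tau_\Omega$ entrywise, where the adjacency matrix $\mathcal A$ has norm at most $q$. Thus $N'\le qN^2$ almost everywhere, and
\[
N(\beta)^{-1}\ge s/C_1-q(\beta-\beta_c).
\]
Take $s:=2qC_1(\beta-\beta_c)$, assuming that this lies in $(0,\frac12]$. Then $N(\beta)\le2C_1/s$ for all $\Omega$, and so $\tau_\beta(o,\cdot)\in\ell^r$. A ball of radius $R$ contains $O(e^R)$ vertices, so H\"older's inequality gives $\delta(\beta)\le s$. If instead $s>\frac12$, the trivial bound $\delta\le1$ is sufficient.
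\end{proof}

\subsection{Critical exponents}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $\beta_c<\beta\le\beta_1$. Proposition~\ref{prop:tension} gives
\[
S_\beta(R)\le Ce^{-cm^2R}\sum_{|v|\le R+5D}\tau_\beta(o,v).
\]
By Theorem~\ref{thm:main}, the left-hand side stays bounded from below as $R\to\infty$. Hence $\delta\ge cm^2$. Together with Section~\ref{sub:known}(b) and Proposition~\ref{prop:growth}, this gives
\[
\beta-\beta_c\ \lesssim\ m(\beta)^2\ \lesssim\ \delta(\beta)\ \lesssim\ \beta-\beta_c .
\]
Letting $d(f,f')\to\infty$ in Proposition~\ref{prop:tension} shows that $m^2\lesssim E$, while $E\le m^2$ by \eqref{eq:Em}. All four quantities are thus comparable, and the bounds on $\tau^*_\beta$ follow from Proposition~\ref{prop:tension}. At $\beta=\beta_c$ the four quantities vanish and the bounds follow from \eqref{eq:LRO}. This proves (i).

Part (ii) is part (i) applied to $G^*$, since $\beta^*-\beta_u^*\asymp\beta_u-\beta$ on $[\beta_1,\beta_u]$.
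\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
By Theorem~\ref{thm:main}(i), $\sum_bw(a_0,b)=\infty$. Each vertex and each face belongs to a bounded number of corners, so the first claim follows from H\"older's inequality.

If $p=q$, then $\beta_u=\beta_c^*$, so the self-dual point lies in $(\beta_c,\beta_u)$. At this point $\tau_\beta(o,\cdot)$ and $\tau_\beta^*(f_0,\cdot)$ have the same $\ell^2$ norm, which must therefore be infinite.
\end{proof}

\begin{thebibliography}{WNO25}

\bibitem[ACH22]{ACH22} M.~Asaduzzaman, S.~Catterall, J.~Hubisz, R.~Nelson and J.~Unmuth-Yockey, \emph{Holography for Ising spins on the hyperbolic plane}, Phys. Rev. D 106 (2022); arXiv:2112.00184.

\bibitem[BPR20]{BPR20} N.~P. Breuckmann, B.~Placke and A.~Roy, \emph{Critical properties of the Ising model in hyperbolic space}, Phys. Rev. E 101 (2020), 022124.

\bibitem[CS12]{CS12} D.~Chelkak and S.~Smirnov, \emph{Universality in the 2D Ising model and conformal invariance of fermionic observables}, Invent. Math. 189 (2012).

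\bibitem[DF04]{DF04} B.~Doyon and P.~Fonseca, \emph{Ising field theory on a pseudosphere}, J. Stat. Mech. (2004); arXiv:hep-th/0404136.

\bibitem[DHN11]{DHN11} H.~Duminil-Copin, C.~Hongler and P.~Nolin, \emph{Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model}, Comm. Pure Appl. Math. 64 (2011).

\bibitem[DT16]{DT16} H.~Duminil-Copin and V.~Tassion, \emph{A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys. 343 (2016); correction, 359 (2018).

\bibitem[GP20]{GP20} P.~Galashin and P.~Pylyavskyy, \emph{Ising model and the positive orthogonal Grassmannian}, Duke Math. J. 169 (2020).

\bibitem[GKA12]{GKA12} A.~Gendiar, R.~Krcmar, S.~Andergassen, M.~Dani\v{s}ka and T.~Nishino, \emph{Weak correlation effects in the Ising model on triangular-tiled hyperbolic lattices}, Phys. Rev. E 86 (2012); arXiv:1205.3850.

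\bibitem[Gou14]{Gou14} S.~Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. 27 (2014).

\bibitem[GHS70]{GHS70} R.~B. Griffiths, C.~A. Hurst and S.~Sherman, \emph{Concavity of magnetization of an Ising ferromagnet in a positive external field}, J. Math. Phys. 11 (1970).

\bibitem[Gri06]{Gri06} G.~Grimmett, \emph{The random-cluster model}, Springer, 2006.

\bibitem[HJL02]{HJL02} O.~H\"aggstr\"om, J.~Jonasson and R.~Lyons, \emph{Explicit isoperimetric constants and phase transitions in the random-cluster model}, Ann. Probab. 30 (2002).

\bibitem[dlH88]{dlH88} P.~de~la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I 307 (1988).

\bibitem[Hut19]{Hut19} T.~Hutchcroft, \emph{Percolation on hyperbolic graphs}, Geom. Funct. Anal. 29 (2019).

\bibitem[Hut20]{Hut20} T.~Hutchcroft, \emph{The $L^2$ boundedness condition in nonamenable percolation}, Electron. J. Probab. 25 (2020).

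\bibitem[Hut23]{Hut23} T.~Hutchcroft, \emph{Continuity of the Ising phase transition on nonamenable groups}, Comm. Math. Phys. 404 (2023); arXiv:2007.15625.

\bibitem[Jol90]{Jol90} P.~Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990).

\bibitem[Leb74]{Leb74} J.~L. Lebowitz, \emph{GHS and other inequalities}, Comm. Math. Phys. 35 (1974).

\bibitem[Leb77]{Leb77} J.~L. Lebowitz, \emph{Coexistence of phases in Ising ferromagnets}, J. Stat. Phys. 16 (1977).

\bibitem[LP81]{LP81} J.~L. Lebowitz and C.-E. Pfister, \emph{Surface tension and phase coexistence}, Phys. Rev. Lett. 46 (1981).

\bibitem[MC02]{MC02} F.~Merz and J.~T. Chalker, \emph{Two-dimensional random-bond Ising model, free fermions, and the network model}, Phys. Rev. B 65 (2002).

\bibitem[RNO92]{RNO92} R.~Rietman, B.~Nienhuis and J.~Oitmaa, \emph{The Ising model on hyperlattices}, J. Phys. A 25 (1992), 6577--6592.

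\bibitem[Sch01]{Sch01} R.~H. Schonmann, \emph{Multiplicity of phase transitions and mean-field criticality on highly non-amenable graphs}, Comm. Math. Phys. 219 (2001).

\bibitem[Smi10]{Smi10} S.~Smirnov, \emph{Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model}, Ann. of Math. 172 (2010).

\bibitem[WNO25]{WNO25} X.~Wang, Z.~Nussinov and G.~Ortiz, \emph{Emergence of a boundary-sensitive phase in hyperbolic Ising models}, arXiv:2507.21044 (2025).

\bibitem[Wu96]{Wu96} C.~C. Wu, \emph{Ising models on hyperbolic graphs}, J. Stat. Phys. 85 (1996).

\bibitem[Wu00]{Wu00} C.~C. Wu, \emph{Ising models on hyperbolic graphs II}, J. Stat. Phys. 100 (2000).

\end{thebibliography}

\end{document}
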